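\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\vac}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\eps}{\varepsilon}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\title{On polynomial identities of vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The normally ordered product of a vertex algebra is left-symmetric.
We determine when it satisfies any further polynomial identity. In characteristic zero, this happens if and only if the ideal generated by the singular parts of all operator product expansions is nilpotent. An identity of degree $n$ bounds the nilpotency index by $2n-1$, even if the identity involves the translation operator.
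In particular, every noncommutative simple vertex algebra generates the variety of all left-symmetric algebras.
We also prove that a vertex algebra without nonzero nilpotent ideals is commutative as soon as its $n$-products satisfy a nontrivial identity.
\end{abstract}

\maketitle

\section{Introduction}

The normally ordered product is the basic way to build new quantum fields from given ones. In a vertex algebra $(V,\vac,T,Y)$ (see \cite{Bor,FBZ,Kac}), it is one of the $n$-products defined by
\[
Y(a,z)b=\sum_{n\in\mathbb Z}a_{(n)}b\,z^{-n-1},\quad a,b\in V,
\]
namely, $ab=a_{(-1)}b$. This operation is in general neither commutative nor associative. However, it satisfies the identity of {\em left symmetry}
\begin{equation}\label{eq:LSym}
(ab)c-a(bc)=(ba)c-b(ac),
\end{equation}
and the translation operator $T$ is its derivation. Bakalov and Kac \cite{BK} described vertex algebras as unital differential left-symmetric (pre-Lie) algebras with a compatible structure of a Lie conformal algebra.

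Whenever algebras of one kind are obtained from algebras of another kind, there is the problem of special identities: does the new operation satisfy anything beyond the expected axioms? For the commutator of associative algebras the answer is negative by the Poincar\'e--Birkhoff--Witt Theorem. For the anticommutator it is positive \cite{Glennie}. The problem of embedding a left-symmetric algebra into a vertex algebra was studied in \cite{KK}, but we know of no description of the identities of the normally ordered product, either for the class of all vertex algebras or for its standard noncommutative members.

Let us call an identity of $(V,\cdot)$ {\em special} if it does not follow from \eqref{eq:LSym}. Similarly, an identity of $(V,\cdot,T)$ is a {\em special differential identity} if it does not follow from \eqref{eq:LSym} and the Leibniz rule for~$T$. Denote by $J(V)$ the ideal of the vertex algebra $V$ generated by all $a_{(j)}b$, where $a,b\in V$, $j\ge 0$. This is the smallest ideal such that the quotient is a commutative vertex algebra.

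We prove that $V$ satisfies a special identity, differential or not, if and only if $J(V)$ is nilpotent. More precisely, an identity of degree $n$ implies $J(V)^{2n-1}=0$. Hence, no special identity holds in all vertex algebras. Moreover, \eqref{eq:LSym} is a basis of identities for every single vertex algebra with non-nilpotent $J(V)$. This applies to the Heisenberg and lattice vertex algebras, the Moonshine module, and every conformal vertex algebra of nonzero central charge.

Next, we consider identities that involve all $n$-products. The theorem of Kaplansky \cite{Kap} says that a primitive associative algebra with a polynomial identity is finite-dimensional over its center. We show that vertex algebras have no counterpart of matrix algebras in this sense: a simple vertex algebra with a nontrivial identity is commutative. The same is true for every vertex algebra without nonzero nilpotent ideals. We do not address the question of which individual left-symmetric algebras embed into vertex algebras.

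Two earlier results are close in spirit. D'Andrea \cite{DA} proved that a simple vertex algebra is commutative if it is finitely generated as a module over the polynomials in~$T$. Dotsenko, Ismailov, and Umirbaev \cite{DIU} proved that a Novikov algebra of characteristic zero satisfies a nontrivial identity if and only if it is Lie-solvable. Our statements need no finiteness condition and no grading on~$V$.

The method is to substitute into an identity products of fields placed at different points, and then to separate the terms according to the way these points collide. Several ingredients are well known. The map from a tensor power of $V$ to correlation functions appears in \cite{EK,Li}, and the use of fields at several points is standard in the theory of conformal blocks and chiral algebras \cite{BD,FBZ}. Left-symmetric monomials are indexed by rooted trees as in \cite{AG,CL}. The numbers $c(\rho,\tau)$ below are values of the usual pairing between Lie monomials and graphs (see \cite{SW}). Torsion is removed by the argument which shows that torsion elements of a conformal algebra are central \cite{DK}.

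In what follows, $\Bbbk$ is a field of characteristic zero, so every identity is equivalent to a family of multilinear ones. Vertex algebras are over $\Bbbk$ and have a vacuum vector, but the vacuum does not occur in identities.

\section{Correlation functions and rooted trees}

For an element $a$ of a vertex algebra $V$, put $a_\lambda=\sum_{j\ge0}\lambda^j a_{(j)}/j!$. Then $a_\lambda b\in V[\lambda]$ for all $b\in V$, and (see \cite{Kac})
\begin{equation}\label{eq:lambda}
(Ta)_\lambda=-\lambda a_\lambda,\qquad
a_\lambda T=(T+\lambda)a_\lambda,\qquad
[a_\lambda,b_\mu]=(a_\lambda b)_{\lambda+\mu}.
\end{equation}
The commutator of the normally ordered product is given by
\begin{equation}\label{eq:QComm}
ab-ba=\sum_{j\ge0}\frac{(-1)^j}{(j+1)!}\,T^{j+1}(a_{(j)}b).
\end{equation}

A {\em vertex monomial} is an expression built from the symbols $T^kx_i$, $k\ge0$, by means of the $n$-products, $n\in\mathbb Z$. A {\em vertex polynomial} is a finite linear combination of vertex monomials. Since $T$ is a derivation of every $n$-product, there is no need to apply it to anything but variables.

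An {\em ideal} of $V$ is a subspace invariant under $T$ and all $a_{(n)}$, $a\in V$, $n\in\mathbb Z$. For an ideal $I$, we write $I^m=0$ if every vertex monomial of degree $m$ vanishes on $I$. If this holds for some $m$, then $I$ is {\em nilpotent}.

Let us recall the properties of correlation functions (cf.\ \cite[Ch.~4]{FBZ}). Put $\Delta=\prod_{i<j}(z_i-z_j)$. Given $a_1,\dots,a_m\in V$ and $N\gg0$, the series
\[
\Delta^N\,Y(a_1,z_1)\cdots Y(a_m,z_m)\vac
\]
does not depend on the order of the fields, by locality. Hence, it lies in $V[[z_1,\dots,z_m]]$. Dividing by $\Delta^N$, we obtain an element
\[
\langle a_1,\dots,a_m\rangle(z_1,\dots,z_m)\in V[[z_1,\dots,z_m]][\Delta^{-1}]
\]
whose expansion in $V((z_1))\dots((z_m))$ is $Y(a_1,z_1)\cdots Y(a_m,z_m)\vac$. It is invariant under simultaneous permutations of the $a_i$ and $z_i$, and an entry $a_i=\vac$ may be deleted together with~$z_i$. Replacing $a_i$ with $Ta_i$ has the effect of $\partial/\partial z_i$, and $T$ acts on the whole function as $\sum_i\partial/\partial z_i$. In particular, $\langle a\rangle(z)=e^{zT}a$.

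For a polynomial $g$ and $b\in V$, put $b(g)=\Res_x g(x)Y(b,x)$. This operator kills the vacuum, so the commutator formula gives
\begin{equation}\label{eq:Ward}
b(g)\langle a_1,\dots,a_m\rangle
=\sum_{i=1}^m\sum_{j\ge0}\frac{g^{(j)}(z_i)}{j!}\,
\langle a_1,\dots,b_{(j)}a_i,\dots,a_m\rangle .
\end{equation}

We also need associativity in the following form. For tuples $\mathbf a=(a_1,\dots,a_p)$ and $\mathbf b=(b_1,\dots,b_q)$,
\begin{equation}\label{eq:Assoc}
\big\langle\langle\mathbf a\rangle(x_1,\dots,x_p),\mathbf b\big\rangle(z,y_1,\dots,y_q)
=\langle\mathbf a,\mathbf b\rangle(z+x_1,\dots,z+x_p,y_1,\dots,y_q),
\end{equation}
where the negative powers of $z+x_i-y_j$ are expanded in nonnegative powers of~$x_i$. Indeed, for $z=0$ both sides expand to
\[
Y(b_1,y_1)\cdots Y(b_q,y_q)Y(a_1,x_1)\cdots Y(a_p,x_p)\vac .
\]
To get the general case, replace $y_j$ with $y_j-z$ and apply $e^{zT}$. A particular case of \eqref{eq:Assoc} is
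\begin{equation}\label{eq:OPE}
\langle Y(a_1,t)a_2,\mathbf b\rangle(z,y_1,\dots,y_q)
=\langle a_1,a_2,\mathbf b\rangle(z+t,z,y_1,\dots,y_q),
\end{equation}
with the right-hand side expanded as a Laurent series in~$t$.

\begin{lemma}\label{lem:Nilp}
Let $C\subseteq V$, and suppose $\langle c_1,\dots,c_m\rangle=0$ for all $c_1,\dots,c_m\in C$. Then $I^m=0$ for the ideal $I$ generated by~$C$.
\end{lemma}

\begin{proof}
For a fixed tuple $\mathbf b$, the space of all $c$ such that $\langle c,\mathbf b\rangle=0$ is $T$-invariant. If $c$ belongs to this space and $a\in V$, then $\langle a,c,\mathbf b\rangle=0$, since its expansion is zero. By \eqref{eq:OPE}, $\langle a_{(n)}c,\mathbf b\rangle=0$ for all~$n$. Thus, the space is an ideal. Applying this to each argument in turn, we see that $\langle c_1,\dots,c_m\rangle=0$ for all $c_i\in I$. Now use \eqref{eq:OPE} $m-1$ times to get the vanishing of an arbitrary monomial of degree $m$ on~$I$.
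\end{proof}

Let us turn to left-symmetric monomials. For a finite set $S$ of positive integers and $r\in S$, denote by $\RT(S,r)$ the set of trees with the vertex set $S$ and the root~$r$. Given $\rho\in\RT(S,r)$, let $p_\rho(i)$ be the parent of a vertex $i\ne r$. Removing $r$ splits $\rho$ into rooted trees $\rho_1,\dots,\rho_k$, called its {\em branches}. We list them in the increasing order of their roots and define
\[
M_\rho=M_{\rho_1}\big(M_{\rho_2}(\cdots(M_{\rho_k}x_r)\cdots)\big).
\]
For $k=0$, this means $M_\rho=x_r$. The following statement is well known \cite{AG,CL}.

\begin{lemma}\label{lem:Span}
Modulo \eqref{eq:LSym}, every multilinear nonassociative polynomial in $x_i$, $i\in S$, is a linear combination of the monomials $M_\rho$, where $\rho\in\RT(S,r)$, $r\in S$.
\end{lemma}

\begin{proof}
Every monomial has the form $M_1(M_2(\cdots(M_kx_r)\cdots))$. Use induction on the degree, and then on~$k$. We may assume that each $M_j$ corresponds to a rooted tree. By \eqref{eq:LSym}, a transposition of two adjacent factors $M_j$ changes the monomial by terms with smaller~$k$.
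\end{proof}

Let $\sigma_i$, $i\in S\setminus\{r\}$, be independent variables. Put $\sigma_r=0$ and $\partial_i=\partial/\partial\sigma_i$. With $\rho\in\RT(S,r)$ we associate the rational function
\[
\omega_\rho=\prod_{i\ne r}\frac1{\sigma_i-\sigma_{p_\rho(i)}}\in\Bbbk(\sigma)
\]
and the associative polynomial
\[
U_\rho=[M_{\rho_1}]\cdots[M_{\rho_k}]
\]
in $x_i$, $i\ne r$. Here $[M]$ is obtained from $M$ by replacing each product with a commutator. Note that the words of $[M_\rho]$ ending with $x_r$ add up to $U_\rho x_r$.

Suppose $\tau\in\RT(S,r)$. A multilinear word in $x_i$, $i\ne r$, is said to be {\em $\tau$-admissible} if $x_i$ stands to the left of $x_{p_\tau(i)}$ whenever $p_\tau(i)\ne r$. Let $c(\rho,\tau)$ be the sum of the coefficients of $\tau$-admissible words in~$U_\rho$.

\begin{proposition}\label{prop:Trees}
Let $P_\rho\in\Bbbk[\partial_i:i\ne r]$, $\rho\in\RT(S,r)$. If
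\begin{equation}\label{eq:TreeRel}
\sum_{\rho}c(\rho,\tau)P_\rho\,\omega_\rho=0
\end{equation}
for every $\tau\in\RT(S,r)$, then all $P_\rho$ are zero.
\end{proposition}

\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being trivial. Let $\pi(\rho)$ be the partition of $S\setminus\{r\}$ into the vertex sets of the branches of~$\rho$.

First, $c(\rho,\tau)=0$ unless $\pi(\rho)$ refines $\pi(\tau)$. Indeed, admissibility is not affected by a transposition of two neighboring letters from different branches of~$\tau$. Hence, in computing $c(\rho,\tau)$ we may assume that such letters commute. Then every Lie monomial which involves two different branches of $\tau$ is zero.

Assume that not all $P_\rho$ vanish. Among the trees with $P_\rho\ne0$, choose a tree $\rho^0$ with the largest number of branches. Let $S_1,\dots,S_k$ be the vertex sets of these branches and let $a_j\in S_j$ be their roots. Consider \eqref{eq:TreeRel} only for the trees $\tau$ with branches $\tau_j\in\RT(S_j,a_j)$. By the choice of $\rho^0$, only the trees $\rho$ with $\pi(\rho)=\pi(\rho^0)$ contribute. For such a tree,
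\[
\omega_\rho\in\bigotimes_{j=1}^k\Bbbk(\sigma_i:i\in S_j)\subseteq\Bbbk(\sigma).
\]

In the $j$th tensor factor, use the coordinates $\sigma_{a_j}$ and $\sigma_i'=\sigma_i-\sigma_{a_j}$, $i\in S_j\setminus\{a_j\}$, and take the polar part of the Laurent expansion at $\sigma_{a_j}=0$. This linear operation commutes with partial derivatives. Applied in all factors, it kills $\omega_\rho$ unless the branches of $\rho$ have the roots $a_1,\dots,a_k$. In the latter case, it leaves
\[
\omega_\rho=\prod_{j=1}^k\sigma_{a_j}^{-1}\,\omega_{\rho_j}(\sigma')
\]
unchanged. In the same case we have $c(\rho,\tau)=\prod_jc(\rho_j,\tau_j)$, because the part of an admissible word coming from $[M_{\rho_j}]$ must end with $x_{a_j}$.

Write $P_\rho=\sum_\alpha D^\alpha P_{\rho,\alpha}$, where $D_j=\partial/\partial\sigma_{a_j}$ in the new coordinates and $P_{\rho,\alpha}$ is a polynomial in $\partial/\partial\sigma'_i$. The functions $D^\alpha\prod_j\sigma_{a_j}^{-1}$ are linearly independent over $\Bbbk(\sigma')$. Hence, for every $\alpha$ and all $\tau_1,\dots,\tau_k$,
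\[
\sum_{\rho_1,\dots,\rho_k}P_{\rho,\alpha}\prod_{j=1}^kc(\rho_j,\tau_j)\,\omega_{\rho_j}(\sigma')=0 ,
\]
where $\rho_j$ runs through $\RT(S_j,a_j)$. By induction, for each $j$ the linear map
\[
(P_{\rho_j})_{\rho_j}\mapsto\Big(\sum_{\rho_j}c(\rho_j,\tau_j)P_{\rho_j}\omega_{\rho_j}\Big)_{\tau_j}
\]
is injective. So is the tensor product of these maps over~$\Bbbk$. Therefore, $P_{\rho^0,\alpha}=0$ for all $\alpha$, a contradiction.
\end{proof}

\section{States located at several points}

Fix a vertex algebra $V$ and a finite set $W$ of commuting variables. Let $K=\Bbbk(W)$, and let $\Lambda$ be the additive group of linear forms in $W$ with integer coefficients. We refer to the elements of $\Lambda$ as {\em points}.

Denote by $\F$ the restricted tensor product of copies of $V$ indexed by~$\Lambda$. It is spanned by tensors with almost all factors equal to $\vac$, and it is a vertex algebra in the usual way:
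\[
Y\Big(\bigotimes_\ell a_\ell,z\Big)=\bigotimes_\ell Y(a_\ell,z).
\]
For a finite set $Z\subset\Lambda$, the elements of $K\otimes V^{\otimes Z}\subseteq K\otimes\F$ are said to be {\em supported on}~$Z$. If $A$ and $B$ are supported on disjoint sets, then $A_{(j)}B=0$ for $j\ge0$. We write $T^{[\ell]}$, $b_{(j)}^{[\ell]}$, $b_\mu^{[\ell]}$ for the operators acting only on the factor at a point~$\ell$. The shift of all factors by $s\in\Lambda$ is a $K$-linear automorphism of $K\otimes\F$, denoted $A\mapsto A^s$.

The operator $T$ and the $n$-products extend from $V$ to $V[[W]]$ coefficientwise, and then to
\[
\widehat V=K\otimes_{\Bbbk[W]}V[[W]]
\]
by $K$-linearity. Every multilinear identity of $V$ holds in $\widehat V$. Define a $K$-linear map $\eps:K\otimes\F\to\widehat V$ as follows. If a tensor $A$ has the factors $a_1,\dots,a_p$ at distinct points $\ell_1,\dots,\ell_p$ and the vacuum elsewhere, then
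\[
\eps(A)=\langle a_1,\dots,a_p\rangle(\ell_1,\dots,\ell_p).
\]
The map $\eps$ commutes with~$T$. To describe its effect on the products, put
\[
A\circ_{m,s}B=
\begin{cases}
A_{(m)}B,& s=0,\\[2pt]
\displaystyle\sum_{j\ge0}\binom mj s^{m-j}A_{(j)}B,& s\ne0,
\end{cases}
\]
for $m\in\mathbb Z$, $s\in\Lambda$.

\begin{lemma}\label{lem:Product}
For $A,B\in K\otimes\F$ and $m\in\mathbb Z$, we have
\[
\eps(A)_{(m)}\eps(B)=\eps\Big(\sum_{s\in\Lambda}A^s\circ_{m,s}B\Big),
\]
and the sum is finite.
\end{lemma}

\begin{proof}
The supports of $A^s$ and $B$ are disjoint for almost all $s$, so the sum is finite. We may assume that $A$ has the factors $\mathbf a$ at the points $\ell_1,\dots,\ell_p$ and $B$ has the factors $\mathbf b$ at $\ell'_1,\dots,\ell'_q$. Put
\[
H(z)=\langle\mathbf a,\mathbf b\rangle(z+\ell_1,\dots,z+\ell_p,\ell'_1,\dots,\ell'_q).
\]
Then $z^mH(z)=G/(dQ)$, where $G\in V[[W,z]]$, $0\ne d\in\Bbbk[W]$, and $Q$ is a product of factors $z-s$, $s\in\Lambda$. By \eqref{eq:Assoc}, the element $\eps(A)_{(m)}\eps(B)$ is the coefficient of $z^{-1}$ in this fraction, provided that $1/Q$ is expanded in negative powers of~$z$.

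This coefficient is equal to
\[
\sum_{s\in\Lambda}\Res_{t}\,(s+t)^mH(s+t),
\]
where each summand is expanded in $\widehat V((t))$. For a polynomial $G$, this is the residue theorem for rational functions of $z$ over~$K$. The general case follows by continuity: after multiplication by a fixed nonzero element of $\Bbbk[W]$, both expressions are continuous linear maps $V[[W,z]]\to V[[W]]$ of the argument~$G$.

Fix $s$. By inserting vacuum factors, we may regard $A^s$ and $B$ as tensors over the same finite set of points. Applying \eqref{eq:OPE} at each of these points, we get $H(s+t)=\eps(Y(A^s,t)B)$. Hence, the residue at $s$ is $\eps(A^s\circ_{m,s}B)$.
\end{proof}

\begin{lemma}\label{lem:Kernel}
The kernel of $\eps$ is invariant under $b_{(j)}^{[\ell]}$ for all $b\in V$, $j\ge0$, $\ell\in\Lambda$.
\end{lemma}

\begin{proof}
Let $\eps(A)=0$. By \eqref{eq:Ward}, for every $g\in K[x]$ we have
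\[
0=b(g)\eps(A)=\sum_{\ell\in\Lambda}\sum_{j\ge0}\frac{g^{(j)}(\ell)}{j!}\,\eps\big(b_{(j)}^{[\ell]}A\big).
\]
There are only finitely many pairs $(\ell,j)$ with $b_{(j)}^{[\ell]}A\ne0$. By Hermite interpolation, the corresponding values $g^{(j)}(\ell)$ can be prescribed arbitrarily.
\end{proof}

Let $A_1,\dots,A_n\in\F$ and $\sigma=(\sigma_1,\dots,\sigma_n)\in\Lambda^n$. For a multilinear vertex monomial $M$, denote by $r(M)$ the index of its rightmost variable. Define $M^\sigma\in K\otimes\F$ recursively:
\begin{equation}\label{eq:Msigma}
(T^kx_i)^\sigma=T^kA_i^{\sigma_i},\qquad
(M'_{(m)}M'')^\sigma=(M')^\sigma\circ_{m,s}(M'')^\sigma,
\end{equation}
where $s=\sigma_{r(M')}-\sigma_{r(M'')}$. Adding one and the same point to all $\sigma_i$ shifts $M^\sigma$ by that point. Therefore, Lemma~\ref{lem:Product} and induction on the degree give
\begin{equation}\label{eq:Expansion}
M(\eps(A_1),\dots,\eps(A_n))=\eps\Big(\sum_{\sigma:\ \sigma_{r(M)}=0}M^\sigma\Big),
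\end{equation}
with finitely many nonzero summands. For a multilinear vertex polynomial $f=\sum_M\gamma_MM$ of degree $n$, put
\[
f^\sigma=\sum_{M:\ \sigma_{r(M)}=0}\gamma_MM^\sigma .
\]
The next statement allows us to single out one summand $f^\sigma$.

\begin{proposition}\label{prop:Isolate}
Let $f=0$ be a multilinear identity of degree $n$ in~$V$. Suppose $A_i$ is supported on $W_i\subseteq W$, and each $W_i$ contains a variable $y_i$ that belongs to no other~$W_j$. Assume that the components of $\sigma\in\Lambda^n$ do not involve $y_1,\dots,y_n$. Then
\[
\eps\Big(\prod_{i=1}^n(b_i)_{\mu_i}^{[y_i+\sigma_i]}\,f^\sigma\Big)=0
\]
for all $b_1,\dots,b_n\in V$, identically in $\mu_1,\dots,\mu_n$.
\end{proposition}

\begin{proof}
By \eqref{eq:Expansion}, the element $\sum_{\eta\in\Lambda^n}f^\eta$ lies in the kernel of~$\eps$. By Lemma~\ref{lem:Kernel}, it stays there after we apply the product of operators from the statement. An element $M^\eta$ is supported on $Z_\eta=\bigcup_j(W_j+\eta_j)$. Since $b_\mu\vac=0$, this element is killed unless
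\begin{equation}\label{eq:Contain}
y_i+\sigma_i\in Z_\eta,\quad i=1,\dots,n.
\end{equation}
So it is enough to show that $M^\eta\ne0$, $\eta_{r(M)}=0$, and \eqref{eq:Contain} together imply $\eta=\sigma$.

If $M^\eta\ne0$, then there is a tree $\Gamma$ on $\{1,\dots,n\}$ such that for each of its edges $\{i,j\}$ we have
\begin{equation}\label{eq:Edge}
\eta_i+\xi=\eta_j+\xi'\quad\text{for some }\xi\in W_i\cup\{0\},\ \xi'\in W_j\cup\{0\}.
\end{equation}
This follows from \eqref{eq:Msigma} by induction. If $s=0$, join the trees for $M'$ and $M''$ by the edge $\{r(M'),r(M'')\}$. If $s\ne0$, then the supports of the two factors must meet, and a common point provides the required edge.

Take $r(M)$ as the root of $\Gamma$, and count every vertex among its own descendants. By \eqref{eq:Edge}, the coefficient of $y_i$ in $\eta_j$ can change only along an edge incident to~$i$. Since $\eta_{r(M)}=0$, this coefficient has three properties:
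\begin{itemize}
\item[(a)] it is zero unless $j$ is a descendant of $i$;
\item[(b)] it is $0$ or $-1$ for $j=i$;
\item[(c)] it is the same for all descendants $j$ of a given child of $i$.
\end{itemize}
By \eqref{eq:Contain}, we can write $y_i+\sigma_i=\xi_i+\eta_{j(i)}$ with $\xi_i\in W_{j(i)}$. According to (a), $j(i)$ is a descendant of $i$, for every~$i$.

Assume $j(i)\ne i$, and let $h$ be the child of $i$ such that $j(i)$ is a descendant of~$h$. Then $j(h)$ is a descendant of $h$ as well. The coefficient of $y_i$ is $1$ in $\eta_{j(i)}=y_i+\sigma_i-\xi_i$ and $0$ in $\eta_{j(h)}=y_h+\sigma_h-\xi_h$, contrary to~(c). Thus, $j(i)=i$. Now (b) forces $\xi_i=y_i$, so $\eta_i=\sigma_i$.
\end{proof}

\section{Special identities: the criterion}

\begin{theorem}\label{thm:Main}
Suppose a vertex algebra $V$ satisfies a special differential identity of degree~$n$. Then $J(V)^{2n-1}=0$.
\end{theorem}

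\begin{proof}
We may assume the identity $f=0$ is multilinear. Let $S=\{1,\dots,n\}$. By the Leibniz rule and Lemma~\ref{lem:Span}, we may also assume
\[
f=\sum_\rho\sum_{k_1,\dots,k_n}\gamma_{\rho,k}\,M_\rho(T^{k_1}x_1,\dots,T^{k_n}x_n),
\]
where $\rho$ runs through the rooted trees on $S$ and not all $\gamma_{\rho,k}\in\Bbbk$ are zero. Fix $r$ such that $\gamma_{\rho,k}\ne0$ for some $\rho\in\RT(S,r)$ and some~$k$.

\smallskip
{\sc Step 1. Choice of a tree.}
Let $\lambda_i$, $i\ne r$, and $\theta$ be new variables. For $\rho\in\RT(S,r)$, put
\[
P_\rho(\lambda,\theta)=\sum_k\gamma_{\rho,k}\Big(\theta+\sum_{i\ne r}\lambda_i\Big)^{k_r}\prod_{i\ne r}(-\lambda_i)^{k_i}.
\]
These polynomials are not all zero. For $\tau\in\RT(S,r)$, define
\[
R_\tau=\sum_{\rho\in\RT(S,r)}c(\rho,\tau)P_\rho(\partial,\theta)\,\omega_\rho\in\Bbbk(\sigma)[\theta].
\]
Assume that every $R_\tau$ is annihilated by a nonzero element of $\Bbbk[\partial,\theta]$. The product $Q$ of these elements annihilates all~$R_\tau$. Proposition~\ref{prop:Trees}, applied to the coefficients at the powers of $\theta$, gives $QP_\rho=0$ for all $\rho$, which is impossible.

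Hence, we can fix $\tau$ such that the derivatives $\partial^\alpha R_\tau$, for all multi-indices $\alpha$, are linearly independent over $\Bbbk[\theta]$. Write $p(i)=p_\tau(i)$.

\smallskip
{\sc Step 2. The substitution.}
Let $W$ consist of the $3n-2$ variables $y_i$ $(i\in S)$ and $w_i,w'_i$ $(i\ne r)$. Choose arbitrary elements $v_i,b_i\in V$ $(i\in S)$ and $u_i,u'_i\in V$ $(i\ne r)$. Let $A_i\in\F$ be the tensor with the following factors: $v_i$ at $y_i$, then $u_i$ at $w_i$ if $i\ne r$, and $u'_j$ at $w'_j$ for every child $j$ of $i$ in~$\tau$.

Define $\sigma\in\Lambda^n$ by
\[
\sigma_r=0,\qquad \sigma_i=\sigma_{p(i)}+w'_i-w_i,
\]
and put
\[
e_i=y_i+\sigma_i\quad(i\in S),\qquad q_i=w_i+\sigma_i=w'_i+\sigma_{p(i)}\quad(i\ne r).
\]
Let $Z$ be the set of the $2n-1$ points $e_i,q_i$. Together with $\sigma_i$, $i\ne r$, they form a basis of~$\Lambda$. In particular, the $\sigma_i$, $i\ne r$, are algebraically independent, and we identify them with the variables of Step~1.

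The tensor $B_i=A_i^{\sigma_i}$ has the factors $v_i$ at $e_i$, $u_i$ at $q_i$ (for $i\ne r$), and $u'_j$ at $q_j$ for $p(j)=i$. Thus, the supports of $B_i$ and $B_j$, $i\ne j$, are disjoint unless $i$ and $j$ are adjacent in~$\tau$.

\smallskip
{\sc Step 3. Computation of $f^\sigma$.}
Since $\sigma_i\ne0$ for $i\ne r$, only the trees $\rho$ with the root $r$ contribute to $f^\sigma$. The multiplications in $M_\rho$ correspond to the vertices $i\ne r$: the left factor of the $i$th one is the monomial of the subtree of $\rho$ growing from~$i$. In \eqref{eq:Msigma}, this multiplication becomes $\circ_{-1,s_i}$ with $s_i=\sigma_i-\sigma_{p_\rho(i)}\ne0$. For $s\ne0$,
\[
A\circ_{-1,s}B=\sum_{j\ge0}\frac1{j!}\,\frac{d^j(s^{-1})}{ds^j}\,A_{(j)}B .
\]
In other words, one has to substitute $\kappa=d/ds$ into $A_\kappa B$ and apply the result to~$s^{-1}$.

The $s_i$ are linear coordinates in place of the $\sigma_i$, and $\prod_is_i^{-1}=\omega_\rho$. Moreover, $\partial/\partial s_i$ is the sum of $\partial_j$ over the subtree growing from~$i$. Let $\kappa_i$ be the sum of $\lambda_j$ over the same subtree. We obtain the following rule for $M_\rho^\sigma$: replace the $i$th multiplication with the operation $(A,B)\mapsto A_{\kappa_i}B$, evaluate at $B_1,\dots,B_n$, put $\lambda_j=\partial_j$, and apply the result to~$\omega_\rho$.

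Put $\beta_i=(B_i)_{\lambda_i}$, $i\ne r$. By the last relation in \eqref{eq:lambda}, the polynomial in $\lambda$ which appears in this rule is $U_\rho(\beta)B_r$. The operators $\beta_i$ and $\beta_j$ commute unless $i$ and $j$ are adjacent in~$\tau$. Also, $\beta_iB_r=0$ unless $p(i)=r$.

Any two $\tau$-admissible words are connected by transpositions of neighboring letters that are not adjacent in~$\tau$. Hence, all admissible words in $\beta_i$ take $B_r$ to the same element
\[
F(\lambda)=\sum_\alpha\lambda^\alpha F_\alpha\in V^{\otimes Z}[\lambda].
\]
A word that is not admissible takes $B_r$ to zero. Indeed, let $\beta_i$ stand to the right of $\beta_{p(i)}$, and let $\beta_j$ be the rightmost letter such that $j$ is in the subtree of $\tau$ growing from~$i$. Then $p(j)\ne r$, and all neighbors of $j$ stand to its left. So $\beta_j$ can be moved to the right end, where it kills~$B_r$.

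Thus, $U_\rho(\beta)B_r=c(\rho,\tau)F(\lambda)$. By the first two relations in \eqref{eq:lambda}, replacing $B_i$ with $TB_i$ multiplies this expression by $-\lambda_i$ if $i\ne r$, and by $T+\sum_j\lambda_j$ if $i=r$. Summing over $\rho$ and $k$, we get
\begin{equation}\label{eq:fsigma}
f^\sigma=\sum_\alpha(\partial^\alpha R_\tau)\big|_{\theta=T}\,F_\alpha .
\end{equation}

\smallskip
{\sc Step 4. Separation of the coefficients.}
Let $E$ be the quotient of $V^{\otimes Z}$ by $V^{\otimes Z}\cap\ker\eps$. The points of $Z$ are independent variables, and $T^{[\ell]}$ corresponds to $\partial/\partial\ell$ under~$\eps$. Hence, $E$ is a module over $\Bbbk[T^{[\ell]}:\ell\in Z]$. Since $Z$ and the $\sigma_i$, $i\ne r$, are jointly independent, $\eps$ induces an injective map
\[
\Bbbk(\sigma)\otimes_\Bbbk E\to\widehat V .
\]
To see this, clear the denominators and compare the coefficients at monomials in~$\sigma$.

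Put $L=\prod_i(b_i)_{\mu_i}^{[e_i]}$ and $|\mu|=\mu_1+\dots+\mu_n$. Then $LT=(T+|\mu|)L$. By Proposition~\ref{prop:Isolate} and \eqref{eq:fsigma},
\begin{equation}\label{eq:Key}
\sum_\alpha(\partial^\alpha R_\tau)\big|_{\theta=T+|\mu|}\,LF_\alpha=0
\quad\text{in }\Bbbk(\sigma)\otimes_\Bbbk E[\mu].
\end{equation}
Consider $E[\mu]$ as a $\Bbbk[\theta]$-module with $\theta=T+|\mu|$. Comparing the leading coefficients in $\mu_1$ shows that this module is torsion-free, hence flat. We have
\[
\Bbbk(\sigma)\otimes_\Bbbk E[\mu]=\Bbbk(\sigma)[\theta]\otimes_{\Bbbk[\theta]}E[\mu],
\]
and the elements $\partial^\alpha R_\tau$ are linearly independent over $\Bbbk[\theta]$. Therefore, \eqref{eq:Key} implies $LF_\alpha=0$ in $E[\mu]$ for all $\alpha$, that is,
\begin{equation}\label{eq:LF}
LF(\lambda)=0\quad\text{in }E[\lambda,\mu].
\end{equation}

\smallskip
{\sc Step 5. Conclusion.}
Let us compute $LF(\lambda)$. In an admissible word, $\beta_i$ acts on tensors that have the vacuum at all points of $Z_i=\{e_i\}\cup\{q_j:p(j)=i\}$. Since $Y(a,t)\vac=e^{tT}a$, it acts as follows: it inserts $v_i$ and the $u'_j$ at these points, and then applies $(u_i)^{[q_i]}_\kappa$ with
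\[
\kappa=\lambda_i+\sum_{\ell\in Z_i}T^{[\ell]} .
\]
Move all operators $T^{[\ell]}$ to the left by means of $a_\kappa T=(T+\kappa)a_\kappa$. The result is that $LF(\lambda)$ is obtained from
\[
G(\mu,\nu)=\bigotimes_{i\in S}(b_i)_{\mu_i}v_i\ \otimes\ \bigotimes_{i\ne r}(u_i)_{\nu_i}u'_i\in V^{\otimes Z}[\mu,\nu],
\]
with the factors at the points $e_i$ and $q_i$, respectively, by the recursive substitution
\[
\nu_i=\lambda_i+\mu_i+T^{[e_i]}+\sum_{j:\ p(j)=i}\big(\nu_j+T^{[q_j]}\big).
\]
This is an invertible change of variables over the commutative ring $\Bbbk[\mu,T^{[\ell]}:\ell\in Z]$. Hence, \eqref{eq:LF} implies $G(\mu,\nu)=0$ in $E[\mu,\nu]$.

Taking the coefficients at monomials in $\mu$ and $\nu$, we obtain
\[
\langle c_1,\dots,c_{2n-1}\rangle=0
\]
for all $c_1,\dots,c_{2n-1}\in\{a_{(j)}b: a,b\in V,\ j\ge0\}$. By Lemma~\ref{lem:Nilp}, $J(V)^{2n-1}=0$.
\end{proof}

Denote by $V^{(-)}$ the space $V$ with the bracket $[a,b]=ab-ba$. By \eqref{eq:LSym}, this is a Lie algebra.

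\begin{corollary}\label{cor:Criterion}
For a vertex algebra $V$, the following conditions are equivalent:
\begin{enumerate}
\item $V$ satisfies a special identity;
\item $V$ satisfies a special differential identity;
\item the ideal $J(V)$ is nilpotent;
\item the Lie algebra $V^{(-)}$ is solvable;
\item the Lie algebra $V^{(-)}$ satisfies a nontrivial Lie identity.
\end{enumerate}
\end{corollary}

\begin{proof}
Every left-symmetric algebra admits the zero derivation, so (1) implies~(2). Theorem~\ref{thm:Main} shows that (2) implies~(3). By \eqref{eq:QComm}, we have $[V,V]\subseteq J(V)$, so (3) implies~(4). Obviously, (4) implies~(5). Finally, a nonzero Lie polynomial does not vanish on the free associative algebra, which is left-symmetric. Hence, (5) implies~(1).
\end{proof}

\begin{corollary}\label{cor:Basis}
Let $V$ be a noncommutative simple vertex algebra, or a nonzero conformal vertex algebra of nonzero central charge. Then all identities of $(V,\cdot)$ follow from \eqref{eq:LSym}, and all identities of $(V,\cdot,T)$ follow from \eqref{eq:LSym} and the Leibniz rule. In particular, no special identity, differential or not, holds in all vertex algebras.
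\end{corollary}

\begin{proof}
In the first case, $J(V)=V$ by simplicity. In the second one, the conformal vector $\omega$ satisfies $\omega_{(3)}\omega=\frac c2\vac$ with $c\ne0$. So in both cases $\vac\in J(V)$, and $J(V)$ is not nilpotent.
\end{proof}

The bound in Theorem~\ref{thm:Main} has the right order of growth.

\begin{example}
Let $H$ be the universal enveloping vertex algebra of the Lie conformal algebra generated by $u$ and a central element $h$, where $Th=0$ and $u_\lambda u=\lambda h$. For $n\ge3$, the vertex algebra $V=H/h^{n-1}H$ satisfies a special identity of degree $n$, but $J(V)^{n-2}\ne0$.
\end{example}

Indeed, $H$ is a free $\Bbbk[h]$-module, its products are $\Bbbk[h]$-bilinear, and $H/hH$ is commutative. Hence, every Lie monomial of degree $n$ vanishes on $V^{(-)}$. On the other hand, $h=u_{(1)}u\in J(V)$ and $h^{n-2}\ne0$ in~$V$.

\section{Identities involving all products}

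Proposition~\ref{prop:Isolate} is not restricted to the normally ordered product. In this section we apply it to an arbitrary vertex polynomial.

\begin{definition}
An identity $f=0$, where $f$ is a vertex polynomial, is said to be {\em nontrivial} if it fails in some vertex algebra.
\end{definition}

Let $\mathcal O_n=\Bbbk[z_1,\dots,z_n][\Delta^{-1}]$, graded by the total degree. An element of $V[[z_1,\dots,z_n]][\Delta^{-1}]$ is a formal sum of homogeneous elements of $V\otimes\mathcal O_n$. Hence, a linear function on $\mathcal O_n$ that vanishes on almost all homogeneous components extends to a map from $V[[z_1,\dots,z_n]][\Delta^{-1}]$ to~$V$.

\begin{lemma}\label{lem:Functional}
For every multilinear vertex polynomial $f$ of degree $n$, there is a linear function $\hat f$ on $\mathcal O_n$, vanishing on almost all homogeneous components, such that
\[
f(a_1,\dots,a_n)=\hat f\big(\langle a_1,\dots,a_n\rangle\big)
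\]
in every vertex algebra. In particular, $\hat f\ne0$ if the identity $f=0$ is nontrivial.
\end{lemma}

\begin{proof}
It is enough to consider a monomial. Applying $T$ to an argument is a partial derivative on~$\mathcal O_n$. By \eqref{eq:OPE}, taking the $m$-product of two arguments is the map
\[
g\mapsto\Res_t\,t^mg(z+t,z,\dots)
\]
from $\mathcal O_k$ to $\mathcal O_{k-1}$. Finally, $a=\langle a\rangle(0)$. All these maps are homogeneous and do not depend on the vertex algebra. Their composition is~$\hat f$.
\end{proof}

Let us call $c\in V$ a {\em leading coefficient} if $c=u_{(N-1)}v$ for some $u,v\in V$ and $N\ge1$ such that $u_{(j)}v=0$ for all $j\ge N$.

\begin{theorem}\label{thm:All}
For every nontrivial identity $f=0$ there exists $m\ge1$ with the following property. If a vertex algebra $V$ satisfies this identity, then every leading coefficient in $V$ generates an ideal $I$ with $I^m=0$.
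\end{theorem}

\begin{proof}
We may assume $f$ is multilinear of degree~$n$. Let $d$ be the largest degree of a homogeneous component of $\mathcal O_n$ on which $\hat f\ne0$. Choose $k\ge1$ such that $\hat f$ does not vanish on the component of degree $d$ of $\Delta^{-k}\Bbbk[z_1,\dots,z_n]$, and put $m=n+k\binom n2$.

Let $c=u_{(N-1)}v$ be a leading coefficient. Then $(z_1-z_2)^N\langle u,v\rangle(z_1,z_2)$ is a power series with the constant term~$c$.

Let $W$ consist of the $m$ variables $y_i$ and $w_{ijh}$, where $1\le i<j\le n$, $1\le h\le k$. Let $A_i\in\F$ have the factor $v$ at $y_i$, the factor $u$ at all points $w_{ijh}$ with $j>i$, and the factor $v$ at all points $w_{jih}$ with $j<i$. For $\sigma=0$, the element $f^\sigma$ is just the value $f(A_1,\dots,A_n)$ in the vertex algebra~$\F$. By Proposition~\ref{prop:Isolate}, all coefficients of the polynomial
\[
X(\mu)=\prod_{i=1}^nu_{\mu_i}^{[y_i]}\,f(A_1,\dots,A_n)\in V^{\otimes W}[\mu]
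\]
lie in the kernel of~$\eps$.

A correlation function in a tensor product is the product of the correlation functions of the factors. Also, $u_\mu e^{zT}v=e^{z\mu}e^{zT}(u_\mu v)$. Hence, Lemma~\ref{lem:Functional} gives
\[
X(\mu)=\hat f\big(\Delta^{-kN}e^{\mu_1z_1+\dots+\mu_nz_n}\,G(z,\mu)\big),
\]
where
\[
G(z,\mu)=\bigotimes_{i<j,\ h}(z_i-z_j)^N\langle u,v\rangle(z_i,z_j)\ \otimes\ \bigotimes_ie^{z_iT}(u_{\mu_i}v).
\]
This is a power series in $z$, and its degree in each $\mu_i$ is at most $N-1$.

Put $l=d+kN\binom n2$. By the choice of $d$, a term $\mu^\alpha z^\alpha/\alpha!$ of the exponential contributes to $X(\mu)$ only if $|\alpha|\le l$. For $|\alpha|=l$, it contributes only together with $G(0,\mu)$. Therefore, the homogeneous part of $X(\mu)$ of degree $l+n(N-1)$ is
\[
\frac{(\mu_1\cdots\mu_n)^{N-1}}{((N-1)!)^n}
\Big(\sum_{|\alpha|=l}\hat f\big(z^\alpha\Delta^{-kN}\big)\frac{\mu^\alpha}{\alpha!}\Big)\,c^{\otimes m}.
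\]
The sum in parentheses is nonzero by the choice of~$k$. Hence, $\eps(c^{\otimes m})=0$. The points of $W$ are independent variables, so $\langle c,\dots,c\rangle=0$ with $m$ entries. It remains to apply Lemma~\ref{lem:Nilp}.
\end{proof}

\begin{corollary}\label{cor:Kaplansky}
Let $V$ be a vertex algebra without nonzero nilpotent ideals, for example, a simple one. Then either $V$ is commutative, or every identity of $V$ in the $n$-products and $T$ holds in all vertex algebras.
\end{corollary}

\begin{proof}
If $V$ is not commutative, then it contains a nonzero leading coefficient. The ideal generated by this element is not nilpotent, so by Theorem~\ref{thm:All} no nontrivial identity holds in~$V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG}
Agrachev A. A., Gamkrelidze R. V., Chronological algebras and nonstationary vector fields, J. Soviet Math. 17 (1981), 1650--1675.

\bibitem{BK}
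Bakalov B., Kac V. G., Field algebras, Int. Math. Res. Not. 2003, no.~3, 123--159.

\bibitem{BD}
Beilinson A., Drinfeld V., Chiral algebras, American Mathematical Society, 2004.

\bibitem{Bor}
Borcherds R. E., Vertex algebras, Kac--Moody algebras, and the Monster, Proc. Nat. Acad. Sci. USA 83 (1986), 3068--3071.

\bibitem{CL}
Chapoton F., Livernet M., Pre-Lie algebras and the rooted trees operad, Int. Math. Res. Not. 2001, no.~8, 395--408.

\bibitem{DA}
D'Andrea A., Finite vertex algebras and nilpotence, J. Pure Appl. Algebra 212 (2008), 669--677.

\bibitem{DK}
D'Andrea A., Kac V. G., Structure theory of finite conformal algebras, Selecta Math. (N.S.) 4 (1998), 377--418.

\bibitem{DIU}
Dotsenko V., Ismailov N., Umirbaev U., Polynomial identities in Novikov algebras, Math. Z. 303 (2023), article~60.

\bibitem{EK}
Etingof P., Kazhdan D., Quantization of Lie bialgebras, V: Quantum vertex operator algebras, Selecta Math. (N.S.) 6 (2000), 105--130.

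\bibitem{FBZ}
Frenkel E., Ben-Zvi D., Vertex algebras and algebraic curves, 2nd ed., American Mathematical Society, 2004.

\bibitem{Glennie}
Glennie C. M., Some identities valid in special Jordan algebras but not valid in all Jordan algebras, Pacific J. Math. 16 (1966), 47--59.

\bibitem{Kac}
Kac V. G., Vertex algebras for beginners, 2nd ed., American Mathematical Society, 1998.

\bibitem{Kap}
Kaplansky I., Rings with a polynomial identity, Bull. Amer. Math. Soc. 54 (1948), 575--580.

\bibitem{KK}
Kozlov R. A., Kolesnikov P. S., Gr\"obner--Shirshov bases method for vertex algebras, arXiv preprint.

\bibitem{Li}
Li H., Simple vertex operator algebras are nondegenerate, J. Algebra 267 (2003), 199--211.

\bibitem{SW}
Sinha D., Walter B., Lie coalgebras and rational homotopy theory, I: Graph coalgebras, Homology Homotopy Appl. 13 (2011), no.~2, 263--292.

\end{thebibliography}
\end{document}
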